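\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of the support theorem in H\"older norm\\
for a stochastic wave equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgado-Vences and Sanz-Sol\'e (\textit{Bernoulli} \textbf{22} (2016) 1572--1597) identified the support in H\"older norm of the law of a three-dimensional stochastic wave equation with an affine diffusion coefficient and non-zero initial data. We give a short, self-contained proof of their theorem and of the approximation result behind it. Writing the Riesz covariance as a convolution square reduces all increment estimates, in time and in space, to one elementary pointwise inequality. The regularized noise is then handled by a conditional expectation and a density argument.

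\medskip\noindent
\textit{Keywords:} Riesz kernel; stochastic wave equation; support theorem; Wong--Zakai approximation
\end{abstract}

\section{Introduction}\label{s1}

This note gives a new proof of the main theorem of Delgado-Vences and Sanz-Sol\'e \cite{DS16}. That theorem concerns the equation
\begin{equation}\label{spde}
\begin{gathered}
(\partial_t^2-\Delta)u(t,x)=\sigma(u(t,x))\dot M(t,x)+b(u(t,x)),\qquad (t,x)\in(0,T]\times\R^3,\\
u(0,\cdot)=v_0,\qquad \partial_tu(0,\cdot)=\tilde v_0,
\end{gathered}
\end{equation}
where $\dot M$ is a centered Gaussian noise with covariance $\delta_0(t-s)|x-y|^{-\beta}$ and $0<\beta<2$.

Let $\cH$ be the completion of the Schwartz space for the norm given by
\[
\|\varphi\|_\cH^2=\iint\varphi(y)\varphi(y')|y-y'|^{-\beta}\,\dd y\,\dd y',
\]
let $(e_j)_{j\ge1}$ be an orthonormal basis of $\cH$, and put $\cH_T=L^2([0,T];\cH)$. The noise is represented by independent standard $(\cF_t)$-Brownian motions $W_j$, $j\ge1$, for a filtration satisfying the usual conditions. Denote by $\nu$ the uniform probability on the unit sphere of $\R^3$. The wave kernel $G(r)$ is the image of the measure $r\nu$ under $\zeta\mapsto r\zeta$, and the free evolution of the data is
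\[
X^0(t)=G(t)\star\tilde v_0+\frac{\dd}{\dd t}\,G(t)\star v_0 ,
\]
with $\star$ the convolution in space. A solution of \eqref{spde} is a predictable random field, bounded in $L^2(\Omega)$, such that for each $(t,x)$, almost surely,
\begin{equation}\label{mild}
\begin{split}
u(t,x)=X^0(t,x)&+\sum_{j\ge1}\int_0^t\langle G(t-s,x-\ast)\sigma(u(s,\ast)),e_j\rangle_\cH\,W_j(\dd s)\\
&+\int_0^t[G(t-s)\star b(u(s))](x)\,\dd s .
\end{split}
\end{equation}
To each $h\in\cH_T$ one associates the bounded solution $\Phi^h$ of the deterministic equation
\begin{equation}\label{skel}
\begin{split}
\Phi^h(t,x)=X^0(t,x)&+\int_0^t\langle G(t-s,x-\ast)\sigma(\Phi^h(s,\ast)),h(s)\rangle_\cH\,\dd s\\
&+\int_0^t[G(t-s)\star b(\Phi^h(s))](x)\,\dd s .
\end{split}
\end{equation}

For $z=(t,x)$ write $|z|=|t|+|x|$. Given $t_0\in[0,T]$, a compact set $K\subset\R^3$ and $\rho\in(0,1)$, set
\[
\|f\|_{\rho,t_0,K}=\sup_z|f(z)|+\sup_{z\ne z'}\frac{|f(z)-f(z')|}{|z-z'|^\rho},
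\qquad z,z'\in[t_0,T]\times K .
\]
The functions of finite norm whose H\"older quotient tends to $0$ uniformly as $|z-z'|\to0$ form a separable Banach space $\mathcal E^\rho([t_0,T]\times K)$. It contains every function that is H\"older continuous of some order larger than $\rho$.

We prove the following statement, which is \cite[Theorem 1.1]{DS16} with the value $t_0=0$ also allowed.

\begin{theorem}\label{main}
Suppose that
\begin{itemize}
\item[\textup{(h1)}] $\sigma$ is affine and $b$ is Lipschitz;
\item[\textup{(h2)}] $v_0\in\mathcal C^2(\R^3)$, the functions $v_0$, $\nabla v_0$, $\tilde v_0$ are bounded, and $\Delta v_0$, $\tilde v_0$ are H\"older continuous of respective orders $\gamma_1,\gamma_2\in(0,1]$.
\end{itemize}
Let $t_0\in[0,T]$, let $K\subset\R^3$ be compact, and let $0<\rho<\rho_*:=\gamma_1\wedge\gamma_2\wedge\frac{2-\beta}2$. Then the support of the law of $u$ in $\mathcal E^\rho([t_0,T]\times K)$ is the closure of $\{\Phi^h:h\in\cH_T\}$ for the norm $\|\cdot\|_{\rho,t_0,K}$.
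\end{theorem}

Results of this kind go back to Stroock and Varadhan \cite{SV}. For \eqref{spde}, zero initial data were treated in \cite{DS14}. The proof in \cite{DS16} estimates space increments in fractional Sobolev norms, building on the memoir \cite{DaS}, and refers to \cite{DS14} for time increments and for pointwise convergence. The preprint \cite{D18} states an extension to Lipschitz $\sigma$ and to other covariances, following the plan of \cite{DS14} with the estimates of Hu, Huang and Nualart \cite{HHN}. We do not consider that extension.

As in those papers, the support theorem is deduced from an approximation theorem and Girsanov's theorem. This method is due to Aida, Kusuoka and Stroock \cite{AKS} and to Millet and Sanz-Sol\'e \cite{MS94}. From \cite{BMS,MS00,DS14,DS16} we also take the delayed regularization of the noise, the idea of discarding its large increments, and the comparison of the approximating solution with a delayed one. The use of $L^p(\Omega)$ increments, uniformly in space, comes from \cite{HHN}. Moving increments from $G$ onto the integrand and the covariance is an idea of \cite{DaS}.

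The simplification comes from three changes.
\begin{itemize}
\item In \cite{DaS,HHN,DS16}, and recently in \cite{HT}, the squared $\cH$-norm of an increment is expanded into four terms, which involve first and second differences of the covariance. Space and time are treated separately. We use instead M.~Riesz's classical composition formula \cite{L} to write the $\cH$-norm as an $L^2$-norm. A single first-difference inequality then covers space and time together (Lemma~\ref{kernel}).
\item Our delayed solution is a conditional expectation, so it needs no equation of its own. Since we truncate the noise itself, no localizing events enter the estimates.
\item The regularized integrals are uniformly bounded linear operators. Their convergence need only be checked on elementary integrands (Lemma~\ref{noise}), and Fatou's lemma carries it over to the equation.
\end{itemize}
No estimate from the papers above is used, and the existence and regularity of solutions are proved along the way. The outside tools are the inequalities of Burkholder, Girsanov's theorem and Kolmogorov's continuity criterion.

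Section~\ref{s2} contains the approximation theorem, its proof, and the derivation of Theorem~\ref{main}. Section~\ref{s3} supplies routine facts on the initial data, Picard iteration and continuous versions.

\section{Approximations of the wave equation}\label{s2}

For $n\ge1$, put $\delta=2^{-n}T$ and $\Delta_i=(i\delta,(i+1)\delta]$, and define
\[
\xi_i=\sum_{j=1}^n\bigl[W_j((i+1)\delta)-W_j(i\delta)\bigr]e_j,\qquad
\hat\xi_i=\xi_i\,1_{\{\|\xi_i\|_\cH\le n\sqrt\delta\}},\qquad
g_n=\frac1\delta\sum_{i=0}^{2^n-2}\hat\xi_i\,1_{\Delta_{i+1}} .
\]
The process $g_n$ is predictable, and
\begin{equation}\label{gn}
\|g_n(s)\|_\cH\le n\delta^{-1/2},\qquad s\in[0,T].
\end{equation}
Let $\Omega_n$ be the event that $\hat\xi_i=\xi_i$ for all $i$. Since $\E\exp(\|\xi_i\|_\cH^2/(4\delta))=2^{n/2}$, we have $\PP(\Omega_n^c)\le2^{3n/2}e^{-n^2/4}\to0$.

We introduce a notation that treats all terms of the equations alike. For a random field $Y$ on $\R^3$, let $\Gamma_{r,x}Y$ be the measure $G(r,x-\dd y)Y(y)$. Thus
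\[
\int\psi\,\dd(\Gamma_{r,x}Y)=r\int\psi(x+r\zeta)Y(x+r\zeta)\,\nu(\dd\zeta)\quad\text{for }r>0,
\]
and we set $\Gamma_{r,x}Y=0$ for $r\le0$. For a predictable process $F$ whose values are signed measures belonging to $\cH$, put
\[
I(F)=\sum_{j\ge1}\int_0^T\langle F(s),e_j\rangle_\cH\,W_j(\dd s),\qquad
H_g(F)=\langle F,g\rangle_{\cH_T},\qquad
V(F)=\int_0^TF(s)(\R^3)\,\dd s .
\]
If $\Lambda$ is a linear map acting on such processes and $Z$ is a predictable field on $[0,T]\times\R^3$, we write
\[
\Lambda[Z](t,x)=\Lambda\bigl(s\mapsto\Gamma_{t-s,x}Z(s)\bigr).
\]
For instance, \eqref{mild} reads $u=X^0+I[\sigma(u)]+V[b(u)]$.

Fix $h\in\cH_T$ and consider the equations
\begin{align}
X&=X^0+I[A(X)]+I[B(X)]+H_h[D(X)]+V[b(X)],\label{X}\\
X_n&=X^0+I[A(X_n)]+H_{g_n}[B(X_n)]+H_h[D(X_n)]+V[b(X_n)].\label{Xn}
\end{align}

\medskip\noindent
\textbf{Hypothesis (H).} \textit{The functions $A,D,b\colon\R\to\R$ are Lipschitz, $B$ is affine, and \textup{(h2)} holds.}
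\medskip

By Lemma~\ref{exist}, equations \eqref{mild}, \eqref{skel}, \eqref{X} and \eqref{Xn} have unique solutions, and these have versions that are locally H\"older continuous of every order below $\rho_*$. We always use these versions.

\begin{theorem}\label{approx}
Under \textup{(H)}, for every compact $K\subset\R^3$, $\rho\in(0,\rho_*)$ and $p\ge2$,
\[
\lim_{n\to\infty}\E\,\|X_n-X\|_{\rho,0,K}^p=0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\|\cdot\|$ for $\|\cdot\|_{\rho,t_0,K}$, and let $S$ be the closure of $\{\Phi^h:h\in\cH_T\}$.

Take first $A=D=0$ and $B=\sigma$. Then $X=u$. Equation \eqref{Xn} has no It\^o integral, so its Picard iterates are, for each $\omega$, those of \eqref{skel} with $h=g_n(\omega)$. Hence $X_n=\Phi^{g_n}\in S$ almost surely. Theorem~\ref{approx} gives $u\in S$ almost surely, so the support is contained in $S$.

Next fix $h\in\cH_T$, and take $A=D=\sigma$ and $B=-\sigma$. Then $X=\Phi^h$. The predictable process $v=h-g_n$ has $\cH_T$-norm bounded by a constant. By Girsanov's theorem \cite[Theorem 10.14]{DZ}, the density $\exp(-I(v)-\frac12\|v\|_{\cH_T}^2)$ defines a probability $\QQ_n$, equivalent to $\PP$, under which
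\[
\widetilde W_j=W_j+\int_0^\cdot\langle v(s),e_j\rangle_\cH\,\dd s,\qquad j\ge1,
\]
are independent $(\cF_t)$-Brownian motions. The It\^o integral with respect to $\widetilde W$ is $I+H_v$, so \eqref{Xn} is equation \eqref{mild} driven by $\widetilde W$. Moreover $X_n$ is bounded in $L^2(\QQ_n)$, because it is bounded in $L^4(\PP)$ and the density is in $L^2(\PP)$. By Lemma~\ref{exist}, the law of $X_n$ under $\QQ_n$ is that of $u$ under $\PP$. Therefore, for $\varepsilon>0$,
\[
\PP(\|u-\Phi^h\|<\varepsilon)=\QQ_n(\|X_n-\Phi^h\|<\varepsilon).
\]
For large $n$, the event on the right has positive $\PP$-probability by Theorem~\ref{approx}, and hence positive $\QQ_n$-probability. So $\Phi^h$ belongs to the support. The support is closed, and therefore contains $S$.
\end{proof}

\begin{remark}
The approximation theorem \cite[Theorem 2.1]{DS16} also follows. It asserts convergence in probability when $g_n$ is replaced by its untruncated version $w^n$, the solution being the limit in probability of its Picard iterates. On $\Omega_n$ we have $w^n=g_n$. By locality of the It\^o integral, the two sequences of iterates agree almost surely on $\Omega_n$, and so do their limits. It remains to recall that $\PP(\Omega_n)\to1$.
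\end{remark}

Theorem~\ref{approx} rests on a uniform bound and a pointwise limit. To state them, fix $p\ge2$ and $\alpha\in(0,\rho_*)$, and set
\[
\theta=\frac{2-\beta}2-\alpha\in(0,1).
\]
Let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. For a random field $Y$ on $\R^3$, define
\[
N(Y)=\sup_y\|Y(y)\|_p+\sup_{y\ne y'}\frac{\|Y(y)-Y(y')\|_p}{|y-y'|^\alpha}.
\]
For a space-time field $Z$, let $N_t(Z)$ be the same expression with $y,y'$ ranging over $[0,t]\times\R^3$. Conditional expectations do not increase $N$, and for Lipschitz $f$,
\begin{equation}\label{lip}
N\bigl(f(Z(s))\bigr)\le C\bigl(1+N_s(Z)\bigr).
\end{equation}
In this section, constants $C$ may depend on $p$, $\alpha$ and the data, but never on $n$.

\begin{theorem}\label{bound}
Under \textup{(H)}, $\sup_nN_T(X_n)<\infty$ for all $p\ge2$ and $\alpha\in(0,\rho_*)$.
\end{theorem}

\begin{theorem}\label{point}
Under \textup{(H)}, $\|X_n(t,x)-X(t,x)\|_p\to0$ for all $p\ge2$ and $(t,x)\in[0,T]\times\R^3$.
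\end{theorem}

\begin{proof}[Proof of Theorem~\ref{approx}]
Choose $\rho<\gamma<\alpha<\rho_*$. We may assume that $p$ is so large that $\rho<\gamma-4/p$. Let $Q$ be a compact box with $[0,T]\times K\subset Q\subset[0,T]\times\R^3$, and put $Y_n=X_n-X$. By Theorem~\ref{bound} and Lemma~\ref{exist}, $N_T(Y_n)\le C$. The functions $z\mapsto\|Y_n(z)\|_p$ are therefore equicontinuous, and Theorem~\ref{point} gives $\eta_n:=\sup_{z\in Q}\|Y_n(z)\|_p\to0$. For $z,z'\in Q$,
\[
\|Y_n(z)-Y_n(z')\|_p\le\min\bigl(2\eta_n,\,C|z-z'|^\alpha\bigr)\le C\eta_n^{1-\gamma/\alpha}|z-z'|^\gamma .
\]
Kolmogorov's criterion (Lemma~\ref{kolm}) concludes the proof.
\end{proof}

We now prove two lemmas, one on the wave kernel and one on the noise, and then Theorems \ref{bound} and \ref{point}.

For $0<\lambda<2$, let $k_\lambda(z)=c_\lambda|z|^{-(3+\lambda)/2}$ on $\R^3$. We choose $c_\lambda>0$ so that
\begin{equation}\label{riesz}
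\int_{\R^3}k_\lambda(z-y)k_\lambda(z-y')\,\dd z=|y-y'|^{-\lambda}.
\end{equation}
This is possible because the integral converges for $y\ne y'$, depends only on $|y-y'|$, and is homogeneous of degree $-\lambda$. By \eqref{riesz},
\begin{equation}\label{iso}
\|\varphi\|_\cH=\|k_\beta\star\varphi\|_{L^2(\R^3)}
\end{equation}
for Schwartz functions $\varphi$. A compactly supported signed measure $\varphi$ with $k_\beta\star|\varphi|\in L^2$ is identified, as usual, with the limit in $\cH$ of its mollifications, and \eqref{iso} holds for it too. For a random measure of this kind, put
\[
\tn{\varphi}=\bigl\|\,\|\varphi\|_\cH\bigr\|_p+\|\varphi(\R^3)\|_p .
\]
We say that a linear map $\Lambda$ \emph{has bound} $L$ if, for all predictable $F$,
\begin{equation}\label{L}
\|\Lambda(F)\|_p^2\le L^2\int_0^T\tn{F(s)}^2\,\dd s .
\end{equation}
By the inequalities of Burkholder, Cauchy--Schwarz and Minkowski, $I$ and $V$ have bound $C$, and $H_g$ has bound $L$ whenever $\|g\|_{\cH_T}\le L$ almost surely.

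\begin{lemma}\label{kernel}
Let $\Lambda$ have bound $L$, and let $Z$ be a predictable field, bounded in $L^p(\Omega)$. Then
\begin{equation}\label{Ka}
\|\Lambda[Z](t,x)\|_p^2\le CL^2\int_0^t\dd s\int\nu(\dd\zeta)\,\|Z(s,x+(t-s)\zeta)\|_p^2 .
\end{equation}
Moreover, if $0\le a\le t$ and $Z(s)=0$ for $s<a$, then
\begin{equation}\label{Kb}
N_t(\Lambda[Z])^2\le CL^2(t-a)^{2\theta}\int_a^tN(Z(s))^2\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
We use three elementary facts. First, by \eqref{iso} and Minkowski's inequality, since $p\ge2$,
\begin{equation}\label{mink}
\bigl\|\,\|\varphi\|_\cH\bigr\|_p^2\le\int_{\R^3}\|(k_\beta\star\varphi)(z)\|_p^2\,\dd z .
\end{equation}
Second, for $0<\lambda<2$ the integral $\int|\zeta-\zeta'|^{-\lambda}\nu(\dd\zeta')$ is finite and does not depend on the unit vector $\zeta$. So \eqref{riesz} and $2f(\zeta)f(\zeta')\le f(\zeta)^2+f(\zeta')^2$ give, for $f\ge0$ and $r>0$,
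\begin{equation}\label{sphere}
\Bigl\|\int k_\lambda(\cdot-x-r\zeta)f(\zeta)\,\nu(\dd\zeta)\Bigr\|_{L^2}^2
=r^{-\lambda}\iint\frac{f(\zeta)f(\zeta')}{|\zeta-\zeta'|^\lambda}\,\nu(\dd\zeta)\nu(\dd\zeta')
\le Cr^{-\lambda}\int f^2\,\dd\nu .
\end{equation}
Third, for $q>0$ and $0<v\le w$,
\[
v^{-q}-w^{-q}\le v^{-q}\min\Bigl(1,\,q\,\frac{w-v}v\Bigr)\le q^\alpha(w-v)^\alpha v^{-q-\alpha}.
\]
With $q=(3+\beta)/2$, this yields
\begin{equation}\label{diff}
|k_\beta(z-y)-k_\beta(z-y')|\le C|y-y'|^\alpha\bigl[k_{\beta+2\alpha}(z-y)+k_{\beta+2\alpha}(z-y')\bigr].
\end{equation}
Note that $\beta+2\alpha<2$, so that \eqref{sphere} applies with $\lambda=\beta+2\alpha$.

Let $Y$ be a random field on $\R^3$, bounded in $L^p(\Omega)$, and let $0<r\le T$. Then
\[
(k_\beta\star\Gamma_{r,x}Y)(z)=r\int k_\beta(z-x-r\zeta)Y(x+r\zeta)\,\nu(\dd\zeta).
\]
Apply \eqref{mink}, and then \eqref{sphere} with $f(\zeta)=\|Y(x+r\zeta)\|_p$. Since $r^{1-\beta/2}+r\le Cr^\theta$, we get
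\begin{equation}\label{size}
\tn{\Gamma_{r,x}Y}^2\le Cr^{2\theta}\int\|Y(x+r\zeta)\|_p^2\,\nu(\dd\zeta).
\end{equation}
The same computation for $|Y|$ shows that $\Gamma_{r,x}Y\in\cH$ almost surely. Now \eqref{Ka} follows from \eqref{L} and \eqref{size}.

For the increments, let $0\le r\le R\le T$ and $x,x'\in\R^3$, with $R>0$. Put $d=R-r+|x-x'|$, $y=x+r\zeta$ and $y'=x'+R\zeta$, so that $|y-y'|\le d$. As $R-r\le R^{1-\alpha}d^\alpha$,
\begin{equation}\label{mass}
\|RY(y')-rY(y)\|_p\le(R-r+Rd^\alpha)N(Y)\le CR^{1-\alpha}d^\alpha N(Y).
\end{equation}
For $\varphi=\Gamma_{R,x'}Y-\Gamma_{r,x}Y$ we have
\[
(k_\beta\star\varphi)(z)=\int\Bigl\{k_\beta(z-y')\bigl[RY(y')-rY(y)\bigr]+rY(y)\bigl[k_\beta(z-y')-k_\beta(z-y)\bigr]\Bigr\}\,\nu(\dd\zeta).
\]
By \eqref{diff} and \eqref{mass}, $\|(k_\beta\star\varphi)(z)\|_p$ is at most
\[
Cd^\alpha N(Y)\int\bigl[R^{1-\alpha}k_\beta(z-y')+R\,k_{\beta+2\alpha}(z-y')+r\,k_{\beta+2\alpha}(z-y)\bigr]\,\nu(\dd\zeta).
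\]
By \eqref{sphere} with $f=1$, the three integrals have $L^2(\dd z)$-norms at most $CR^\theta$, $CR^\theta$ and $Cr^\theta$. The total mass of $\varphi$ is controlled directly by \eqref{mass}, and $R^{1-\alpha}\le CR^\theta$. Hence
\begin{equation}\label{incr}
\tn{\Gamma_{R,x'}Y-\Gamma_{r,x}Y}\le CR^\theta\bigl(R-r+|x-x'|\bigr)^\alpha N(Y).
\end{equation}
Given $t_1\le t_2\le t$, apply \eqref{size} and \eqref{incr} with $Y=Z(s)$, $r=(t_1-s)^+$ and $R=(t_2-s)^+$. Only $s\in[a,t]$ contributes, and there $R\le t-a$ and $R-r\le t_2-t_1$. Inserting these bounds in \eqref{L} gives \eqref{Kb}.
\end{proof}

The bound of $H_{g_n}$ provided by \eqref{gn} blows up with $n$. We compare $H_{g_n}$ with the martingale sum
\[
J_n(F)=\sum_{i=0}^{2^n-2}\langle F_i,\hat\xi_i\rangle_\cH,\qquad
F_i=\E\Bigl[\frac1\delta\int_{\Delta_{i+1}}F(s)\,\dd s\Bigm|\cF_{i\delta}\Bigr],
\]
defined for predictable $F\in L^2(\Omega;\cH_T)$.

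\begin{lemma}\label{noise}
For every such $F$,
\begin{equation}\label{Jn}
\|J_n(F)\|_p^2\le C\int_0^T\bigl\|\,\|F(s)\|_\cH\bigr\|_p^2\,\dd s ,
\end{equation}
so $J_n$ has a bound independent of $n$. Moreover, $J_n(F)\to I(F)$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
The vector $\hat\xi_i$ is symmetric, $\cF_{(i+1)\delta}$-measurable and independent of $\cF_{i\delta}$. Thus the variables $d_i=\langle F_i,\hat\xi_i\rangle_\cH$ are martingale differences. We have $|d_i|\le|\langle F_i,\xi_i\rangle_\cH|$, and given $\cF_{i\delta}$ the variable $\langle F_i,\xi_i\rangle_\cH$ is centered Gaussian with variance at most $\delta\|F_i\|_\cH^2$. Therefore
\[
\|d_i\|_p^2\le C\delta\,\bigl\|\,\|F_i\|_\cH\bigr\|_p^2\le C\int_{\Delta_{i+1}}\bigl\|\,\|F(s)\|_\cH\bigr\|_p^2\,\dd s .
\]
Burkholder's and Minkowski's inequalities give $\|\sum_id_i\|_p^2\le C\sum_i\|d_i\|_p^2$, which proves \eqref{Jn}.

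By \eqref{Jn} with $p=2$, it suffices to prove the convergence on a family whose span is dense among the predictable elements of $L^2(\Omega;\cH_T)$. We take $F=\eta\,1_{(a,a']}\,e_j$, where $a<a'$ are dyadic multiples of $T$ and $\eta$ is bounded and $\cF_c$-measurable for some $c<a$. This family will do, because every elementary process $\eta\,1_{(c,c']}\,e_j$ is a limit of its members. For such an $F$ and all large $n$,
\[
J_n(F)=\eta\,\bigl[W_j(a'-\delta)-W_j(a-\delta)\bigr]\qquad\text{on }\Omega_n .
\]
So $J_n(F)\to I(F)$ in probability. The sequence is bounded in $L^4(\Omega)$ by \eqref{Jn}, and hence converges in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
For $t\in\Delta_i$, put $t_n=(i-1)^+\delta$ and
\[
X_n^-(t,x)=\E[X_n(t,x)\mid\cF_{t_n}].
\]
This field is $L^p$-continuous on each strip $\Delta_i\times\R^3$, and we take a predictable version. Write $B(v)=B(0)+\kappa v$. Then $\E[B(X_n(t,x))\mid\cF_{t_n}]=B(X_n^-(t,x))$, and Fubini's theorem gives $J_n[B(X_n)]=H_{g_n}[B(X_n^-)]$. Equation \eqref{Xn} becomes
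\begin{equation}\label{split}
X_n=X^0+I[A(X_n)]+J_n[B(X_n)]+H_h[D(X_n)]+V[b(X_n)]+R_n,
\end{equation}
where $R_n=\kappa H_{g_n}[X_n-X_n^-]$. This is the only place where we use that $B$ is affine.

Fix $t\in(0,T]$, let $\chi$ be the indicator of the time interval $(t_n,t]$, and set
\[
U=I[\chi A(X_n)]+H_{\chi g_n}[\chi B(X_n)]+H_h[\chi D(X_n)]+V[\chi b(X_n)].
\]
By \eqref{Xn}, $X_n(t,x)-U(t,x)$ is $\cF_{t_n}$-measurable, so that
\[
X_n(t)-X_n^-(t)=U(t)-\E[U(t)\mid\cF_{t_n}].
\]
Since $t-t_n\le2\delta$, \eqref{gn} gives $\|\chi g_n\|_{\cH_T}\le\sqrt2\,n$. The four maps that define $U$ therefore have bound $Cn$. By \eqref{Kb} with $a=t_n$, and by \eqref{lip},
\[
N\bigl(X_n(t)-X_n^-(t)\bigr)\le2N_t(U)\le Cn\,\delta^{\theta+1/2}\bigl(1+N_t(X_n)\bigr).
\]
The map $H_{g_n}$ has bound $n\sqrt{T/\delta}$. A second use of \eqref{Kb}, with $a=0$, yields
\begin{equation}\label{Rn}
N_t(R_n)^2\le Cn^4\delta^{2\theta}\int_0^t\bigl(1+N_s(X_n)^2\bigr)\,\dd s ,
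\end{equation}
and $n^4\delta^{2\theta}\to0$ because $\theta>0$.

The maps $I$, $J_n$, $H_h$, $V$ in \eqref{split} have bounds independent of $n$. From \eqref{Kb}, \eqref{lip}, \eqref{Rn} and Lemma~\ref{free}, we obtain
\[
N_t(X_n)^2\le C+C\int_0^tN_s(X_n)^2\,\dd s,\qquad t\in[0,T].
\]
For each $n$, $N_T(X_n)$ is finite by Lemma~\ref{exist}. Gronwall's lemma ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{point}]
By Theorem~\ref{bound}, $X_n-X$ is bounded in every $L^p(\Omega)$, so it is enough to treat $p=2$. Subtracting \eqref{X} from \eqref{split} gives
\begin{align*}
X_n-X={}&I[A(X_n)-A(X)]+J_n[B(X_n)-B(X)]+H_h[D(X_n)-D(X)]\\
&+V[b(X_n)-b(X)]+R_n+(J_n-I)[B(X)].
\end{align*}
At each point $(t,x)$, the last two terms tend to $0$ in $L^2(\Omega)$. For $R_n$ this follows from \eqref{Rn} and Theorem~\ref{bound}, and for the other term from Lemma~\ref{noise}. Put $f_n(t,x)=\|X_n(t,x)-X(t,x)\|_2^2$. Applying \eqref{Ka} to the first four terms, we find
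\[
f_n(t,x)\le\varepsilon_n(t,x)+C\int_0^t\dd s\int\nu(\dd\zeta)\,f_n(s,x+(t-s)\zeta),
\]
with $\varepsilon_n\to0$ pointwise. The $f_n$ are uniformly bounded. By Fatou's lemma, $f=\limsup_nf_n$ satisfies the same inequality without $\varepsilon_n$. The bounded function $\bar f(t)=\sup_{s\le t,\,x}f(s,x)$ then satisfies $\bar f(t)\le C\int_0^t\bar f(s)\,\dd s$, and so it vanishes.
\end{proof}

\section{Auxiliary results}\label{s3}

The three facts below are standard. We prove the first two so as not to rely on earlier regularity theory; from Section~\ref{s2} they use only Lemma~\ref{kernel}.

\begin{lemma}\label{free}
Under \textup{(h2)}, $N_T(X^0)<\infty$ for every $\alpha\in(0,\rho_*)$.
\end{lemma}

\begin{proof}
By the divergence theorem, the averages of $\Delta v_0$ over unit balls are bounded by $3\sup|\nabla v_0|$. Being H\"older continuous, $\Delta v_0$ is therefore bounded. The divergence theorem also gives
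\[
X^0(t,x)=\int\bigl[v_0(x+t\zeta)+t\,\tilde v_0(x+t\zeta)\bigr]\,\nu(\dd\zeta)+\frac{t^2}{4\pi}\int_{|y|\le1}\Delta v_0(x+ty)\,\dd y .
\]
The functions $v_0$, $\tilde v_0$ and $\Delta v_0$ are bounded and $\alpha$-H\"older, and the claim follows.
\end{proof}

\begin{lemma}\label{exist}
Assume \textup{(h2)}. Let $f_1,\dots,f_q$ be Lipschitz functions. Let each of $\Lambda_1,\dots,\Lambda_q$ be $I$, $V$, or a map $H_g$ with $g$ predictable and $\|g\|_{\cH_T}$ bounded by a constant. Then the equation
\[
Z=X^0+\sum_{i=1}^q\Lambda_i[f_i(Z)]
\]
has a predictable solution bounded in $L^2(\Omega)$, unique up to modification. It is the $L^p$-limit of its Picard iterates, and $N_T(Z)<\infty$, for all $p\ge2$ and $\alpha\in(0,\rho_*)$. It has a version that is locally H\"older continuous of every order below $\rho_*$. The law of the solution of \eqref{mild} does not depend on the filtered probability space or on the Brownian motions that drive it.
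\end{lemma}

\begin{proof}
Let $Z^0=X^0$ and $Z^{\ell+1}=X^0+\sum_i\Lambda_i[f_i(Z^\ell)]$. Lemma~\ref{free}, \eqref{Kb} and \eqref{lip} give
\[
N_t(Z^{\ell+1})^2\le C+C\int_0^tN_s(Z^\ell)^2\,\dd s ,
\]
with $C$ depending on the bounds of the $\Lambda_i$ but not on $\ell$. By induction, each iterate is adapted and $L^p$-continuous, so it has a predictable version, and $N_t(Z^\ell)^2\le Ce^{Ct}$ if $C$ is large enough.

By \eqref{Ka}, the functions $m_\ell(t)=\sup_{s\le t,\,x}\|Z^{\ell+1}(s,x)-Z^\ell(s,x)\|_p^2$ satisfy $m_{\ell+1}(t)\le C\int_0^tm_\ell(s)\,\dd s$. Hence $m_\ell(T)\le m_0(T)(CT)^\ell/\ell!$, and the iterates converge in $L^p(\Omega)$, uniformly in $(t,x)$. The limit inherits the bound on $N_T$, and solves the equation by \eqref{Ka}. Uniqueness follows from \eqref{Ka} with $p=2$ and Gronwall's lemma. The continuous version is given by Lemma~\ref{kolm}, since $p$ is arbitrary.

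Finally, the Picard iterates of \eqref{mild} are functionals of the driving Brownian motions alone. Their laws, and hence that of their limit, are the same on every stochastic basis.
\end{proof}

We have read H\"older continuity in (h2) as a global condition. If it is only assumed locally, Theorem~\ref{main} still holds. Indeed, on $[0,T]\times K$ the Picard iterates of \eqref{mild} and \eqref{skel} depend only on the data within distance $T$ of $K$, so $v_0$ and $\tilde v_0$ may be multiplied by a smooth cut-off.

The last lemma is Kolmogorov's criterion with its moment bound; see \cite[Chapter I, Theorem 2.1]{RY} and its proof.

\begin{lemma}\label{kolm}
Let $Q\subset\R^4$ be a compact box, $p\ge2$, $\gamma\in(0,1]$ and $0<\rho<\gamma-4/p$. Suppose that a random field $Y$ satisfies $\|Y(z)\|_p\le L$ and $\|Y(z)-Y(z')\|_p\le L|z-z'|^\gamma$ on $Q$. Then $Y$ has a continuous version whose $\rho$-H\"older norm on $Q$ has $L^p(\Omega)$-norm at most $CL$, where $C$ depends only on $Q$, $p$, $\gamma$ and $\rho$.
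\end{lemma}

\end{document}
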